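# Long-Lived Parametric Simultons in Diatomic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametric simultons are proved to survive in a diatomic lattice far beyond the time range of the envelope expansion that predicts them. We consider an infinite chain with smooth nearest-neighbor potentials, tuned near the second harmonic resonance between the upper cutoffs of its acoustic and optical branches. For amplitude $\epsilon$, the Karamzin–Sukhorukov equations govern times of order $\epsilon^{-1}$. Using approximate invariants and a space-time bound on the emitted sound, we show that they hold on every window of that length up to times of order $\epsilon^{-5/2}$. Standing and moving bright simultons, including an explicit ${\rm sech}^2$ family, are orbitally stable throughout this longer interval. The admissible perturbations of the envelope have a small relative size that is independent of $\epsilon$.

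## I. INTRODUCTION

Localized vibrations of anharmonic lattices have been studied for several decades. In diatomic chains, exact breathers have been constructed for large mass ratios [1] and at small amplitude [2], and their bifurcations near a 1:3 band-edge resonance have been analyzed [3].

In optics, a fundamental wave and its second harmonic can trap each other. The resulting two-component solitons, or simultons, solve the Karamzin–Sukhorukov (KS) equations [4], and their stability within those equations is well studied [5].

Second harmonic generation in diatomic lattices was considered by Konotop [6]. Konotop and Malomed [7] and Hu and Huang [8] derived KS equations for lattices by formal multiple-scale expansions. In Ref. [8] the carriers are the two upper cutoff modes of a diatomic chain, the amplitude is $\epsilon$, the width is $\epsilon^{-1/2}$ and the time scale is $\epsilon^{-1}$. The expansion has no error bound and gives no information about later times.

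Rigorous envelope theorems for chains hold on the natural time scale of the envelope. This includes nonlinear Schrödinger approximations [9] and the dispersionless description of resonant waves in a pinned diatomic chain [10]. For long waves, iterating such estimates gains a logarithmic factor [11]. Much longer stability times are known for breathers in weakly coupled lattices with an on-site restoring force [12]. Those arguments use a narrow phonon band separated from zero. In the chain of Ref. [8] the bands are wide and reach zero frequency, so a wave packet can lose energy to sound.

In this paper we prove that the KS description and the stability of simultons extend to times of order $\epsilon^{-5/2}$. To our knowledge, no nonlinear stability theorem for simultons in such a chain was previously available.

The tools have well-known origins. We use normal forms and corrected energies [13], and the variational approach to stability [14,15]. Corrected energies were used for long-time stability in the discrete Schrödinger equation in Ref. [16]. Our combination of corrected density-flux identities with an interaction Morawetz functional follows Ifrim and Tataru [17].

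Section II presents the model and its resonances. Section III constructs the invariants and obtains the envelope equations (Theorem 1). Section IV proves the stability of simultons (Theorem 2). The last section discusses the scope of the results.

## II. MODEL AND NORMAL MODES

### A. The model

The Hamiltonian is

$$H=\sum_n\Big[\tfrac12m\dot v_n^2+\tfrac12M\dot w_n^2+U(w_n-v_n)+\tilde U(v_{n+1}-w_n)\Big].\tag{1}$$

The potentials are smooth, with $U(r)=\frac12K_2r^2+\frac13K_3r^3+O(r^4)$ and the same expansion with $K_2',K_3'$ for $\tilde U$. We assume $K_2,K_2'>0$. The on-site terms of Ref. [8] are omitted for a reason given in Section V.

In the variables

$$u_n=\big(\sqrt{K_2}(w_n-v_n),\ \sqrt{K_2'}(v_{n+1}-w_n),\ \sqrt m\,\dot v_n,\ \sqrt M\,\dot w_n\big)$$

we have $H=\frac12\|u\|^2+\sum_nW(u_n)$, where $\|\cdot\|$ is the $\ell^2$ norm and $W=O(|u|^3)$. The motion obeys $\dot u=J\nabla H$. With $\hat u(q)=\sum_n u_ne^{-iqn}$, the symbol of $J$ is

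$$J(q)=\begin{pmatrix}0&B\\-B^*&0\end{pmatrix},\qquad B=\begin{pmatrix}-\sqrt{K_2/m}&\sqrt{K_2/M}\\ e^{iq}\sqrt{K_2'/m}&-\sqrt{K_2'/M}\end{pmatrix}.$$

By energy conservation, small solutions are global and satisfy $\|u(t)\|\le2\|u(0)\|$.

Choose the time unit so that $(K_2+K_2')(1/m+1/M)=4$, and put $\alpha^2=K_2K_2'/(mM)$. The dispersion relation is $\omega^2(4-\omega^2)=4\alpha^2\sin^2(q/2)$, with branches

$$\omega_\pm(q)=\sqrt{1+\alpha|\sin(q/2)|}\pm\sqrt{1-\alpha|\sin(q/2)|}.\tag{2}$$

The phase-matching condition $\omega_+(0)=2\omega_-(\pi)$ reads $\alpha^2=3/4$. We fix a chain with this property and call it the *resonant chain*.

Put $\mu=\epsilon^{1/2}$. The actual chain has the same time normalization, and its masses and potentials (in $C^6$ near zero) may differ from the resonant ones by $O(\mu^2)$. We fix a mismatch $\sigma\in\mathbb R$ and require

$$\omega_-(\pi)=1-\sigma\mu^2,\qquad \omega_+(0)=2.$$

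Throughout, $\mu$ is small, and constants implied by $\lesssim$ or $O(\cdot)$ do not depend on $\mu$ or on time.

### B. Normal modes

The eigenvalues $-i\omega$ of $J(q)$ form a smooth fourfold cover $\Sigma$ of the Brillouin zone. It consists of two optical circles $\omega=\pm\omega_+$ and one acoustic circle $q\in\mathbb R/4\pi\mathbb Z$. On the latter, $\omega$ is given by the formula for $\omega_-$ without the absolute values. For a mode $\xi\in\Sigma$, let $\bar\xi$ be the mode with opposite $q$ and $\omega$.

The eigenlines are smooth in $\xi$ and in the parameters. This includes the acoustic crossing at $q=0$, where $J(q)/q$ has distinct eigenvalues on the acoustic subspace. Choose smooth unit eigenvectors with $e(\bar\xi)=\overline{e(\xi)}$. This can be done by parallel transport, followed by a linear phase that removes the holonomy.

The amplitudes $z(\xi)=\langle e(\xi),\hat u(q)\rangle$ satisfy $z(\bar\xi)=\overline{z(\xi)}$ and

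$$\dot z=-i\omega z-i\omega\langle e,\widehat{\nabla W(u)}\rangle,\qquad \|u\|^2=\int_\Sigma|z|^2.\tag{3}$$

All frequency integrals use the measure $dq/2\pi$.

We call the eight modes above $q=0,\pi$ *special*. For the resonant chain they are:

- the *carriers* $a_1:(q,\omega)=(\pi,1)$ and $a_2:(0,2)$, and their conjugates;
- the lower optical cutoff $a_3:(\pi,\sqrt3)$ and its conjugate;
- the two *sound points* $s_\pm:(0,0)$, with group velocities $\pm c$, where $c=\alpha/2$.

Near a special point, $k$ denotes the deviation of $q$ from its value there. We use an even cutoff $\varphi(k)=\varphi_0(k/\kappa)$ with $0\le\varphi\le1$, equal to 1 for $|k|\le\kappa/2$ and supported in $|k|\le\kappa$. We also put $\tilde\varphi(k)=\varphi(k/4)$. The small constant $\kappa$ is fixed in Section III C.

Let $d(\xi)$ be the distance from $\xi$ to the nearest carrier on its circle, and define

$$\|u\|_\mu^2=\mu^{-5}\int_\Sigma(\mu^2+d^2)|z|^2.$$

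Write $(\nabla_2u)_n=u_{n+2}-u_n$. If $\|u\|_\mu\le R$, then $|e^{2iq}-1|\le2d$ and the Cauchy–Schwarz inequality give

$$\|u\|\lesssim\mu^{3/2},\qquad\|u\|_\infty\lesssim\|z\|_{L^1}\lesssim\mu^2,\qquad\|\nabla_2u\|\lesssim\mu^{5/2},\qquad\|\nabla_2\nabla W(u)\|\lesssim\mu^{9/2}.\tag{4}$$

Moreover, the modes at any fixed distance from the carriers have $\ell^2$ norm $O(\mu^{5/2})$.

### C. Three-phonon resonances

Differentiating the dispersion relation gives

$$(\omega')^2=c^2\Big(1-\frac{\omega^2}4\Big)\frac{1-\sin^2(q/2)}{1-\alpha^2\sin^2(q/2)}.\tag{5}$$

Thus $|\omega'|<c$ except at $s_\pm$, and $\omega'=0$ only at the six cutoffs. Also $\omega_-$ is strictly concave on $[0,2\pi]$, and $\omega'''(s_\pm)\ne0$.

Let $\Sigma_p$ be the set of $p$-tuples of modes with $\sum q_i=0$ modulo $2\pi$, and put $\Omega=\sum\omega(\xi_i)$.

**Lemma 1.** *For the resonant chain, the zeros of $\Omega$ on $\Sigma_3$ are, up to permutation and conjugation, $(a_1,a_1,\bar a_2)$, the triples $(s_\pm,\xi,\bar\xi)$, and the triples of sound points.*

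Resonances of the chain with equal springs, including the critical mass ratio 3, were studied in Ref. [18].

*Proof.* If one mode is a sound point, the claim is immediate. Otherwise, one positive frequency must be the sum of the other two.

Since $\omega_-\le1$ and $\sqrt3\le\omega_+\le2$, at least one summand is acoustic, and an optical summand requires an optical sum. Three acoustic modes are excluded by strict concavity. For one acoustic and two optical modes, (5) gives $|\omega_+'|\le\sqrt3/8<1/\pi$, whereas $\omega_-(q)\ge|q|/\pi$ for $|q|\le\pi$. This case is excluded too.

It remains to solve $\omega_-(q_1)+\omega_-(q_2)=\omega_+(q_1+q_2)$ with $q_i\in(0,2\pi)$. Put $\bar q=(q_1+q_2)/2$ and $x=\omega_-(\bar q)^2\in(0,1]$. By concavity the left side is at most $2\sqrt x$. For $x<1$,

$$\omega_+(2\bar q)^2=2+\sqrt{4-\tfrac43x(1-x)(3-x)(4-x)}>2+|4x-2|\ge4x.$$

Hence $x=1$, and strict concavity forces $q_1=q_2=\pi$. ∎

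## III. ASYMPTOTIC EXPANSION AND ENVELOPE EQUATIONS

We consider positive times, since negative times are treated in the same way. In subsections B and C we assume

$$\|u(t)\|_\mu\le R\quad\text{for }0\le t\le T,\qquad T\le\mu^{-5}.\tag{6}$$

This assumption is removed in subsection D.

### A. Expansion of the approximate invariants

For a smooth symbol $f$ on $\Sigma_p$, write

$$\Lambda_p(f)=\int_{\Sigma_p}f\,z(\xi_1)\cdots z(\xi_p).$$

The Taylor terms of $H$ of degree $p\geq 3$ are $H_p=\Lambda_p(h_p)$, with $h_p$ symmetric. The Poisson bracket is $\{F,G\}=\langle\nabla F,J\nabla G\rangle$.

A *weight* is a smooth real function on $\Sigma$ with $\nu(\bar\xi)=-\nu(\xi)$. We call it *admissible* if $\nu(a_2)=2\nu(a_1)$ and $\nu$ is affine in $k$ near each special point, with the same slope at all eight. Put

$$Q_2=\frac12\int_\Sigma\frac\nu\omega|z|^2,\qquad V=\sum_i\nu(\xi_i).$$

The quotient $\nu/\omega$ is smooth because $\nu(s_\pm)=0$. We have

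$$\{\Lambda_p(f),H_2\}=\Lambda_p(-i\Omega f),\qquad\{\Lambda_p(f),Q_2\}=\Lambda_p(-iVf).\tag{7}$$

Call a tuple of special points in $\Sigma_p$ *resonant* if $\Omega=0$ there for the resonant chain. Since $\sqrt3$ is irrational, such a tuple contains $a_3$ and $\bar a_3$ equally often, and its carrier frequencies sum to zero. Therefore

$$V\equiv0\quad\text{near every resonant special tuple.}\tag{8}$$

It follows that $\Theta=V/\Omega$ extends smoothly to $\Sigma_3$, uniformly in $\mu$. Near a resonant special triple, set $\Theta=0$. By Lemma 1, the only other points to check are $(s_\pm,\xi,\bar\xi)$ with $\xi\ne s_+,s_-$. Both $V$ and $\Omega$ vanish along this curve for every chain, and the transverse derivative of $\Omega$ is $\pm c-\omega'(\xi)\ne0$. So the quotient is smooth there as well.

Let $\mathcal I$ be the space of forms whose symbols vanish in a fixed neighborhood of all special tuples. It is an ideal for the bracket. Indeed, for symmetric $f,g$, the symbol of $\{\Lambda_p(f),\Lambda_{p'}(g)\}$ is

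$$-ipp'\sum_\zeta\omega(\zeta)\,f(\xi_1,\dots,\xi_{p-1},\zeta)\,g(\bar\zeta,\xi_p,\dots,\xi_{p+p'-2}),$$

where $\zeta$ runs over the four modes allowed by wave-number conservation. If all $\xi_i$ are near special points, then so is $\zeta$.

**Lemma 2.** *For each admissible $\nu$ there is a polynomial $Q^\nu=Q_2+Q_3+Q_4+Q_5$, with $Q_3=\Lambda_3(\Theta h_3)$, such that*

$$\{Q^\nu,H\}=\mathcal R_4+\mathcal R_5+(\text{terms of degree}\ge6),\qquad\mathcal R_4,\mathcal R_5\in\mathcal I.$$

*Proof.* We work with power series through degree five. For $p=3,4,5$ in turn, let $h$ be the current symbol of degree $p$. Let $\chi_p$ be a symmetric cutoff, invariant under conjugation, equal to 1 near the nonresonant special tuples and supported close to them. Apply $\exp\{\,\cdot\,,\Lambda_p(i\chi_ph/\Omega)\}$. By (7), this replaces $h$ by $(1-\chi_p)h$ and leaves lower degrees unchanged.

The composite map $\mathcal T$ preserves brackets and $\mathcal I$. The symbols $h_p'$ of $\mathcal TH$ vanish near all nonresonant special tuples.

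Set $Q'=Q_2+\Lambda_3(\Theta h_3')$. By (7), $\{Q',\mathcal TH\}$ has no term of degree below four. By (8), $\Lambda_3(\Theta h_3')$ and all the brackets $\{Q_2,\Lambda_p(h_p')\}$ belong to $\mathcal I$. So do the quartic and quintic terms of $\{Q',\mathcal TH\}$.

Take for $Q^\nu$ the truncation of $\mathcal T^{-1}Q'$. Its cubic symbol is $\Theta h_3'+\Theta\chi_3h_3=\Theta h_3$. ∎

We need a local version of this identity. By smoothness of the symbol, each $\Lambda_p(f)$ is the sum over $n$ of a *density*

$$\sum_y\mathcal K(y)[u_{n+y_1},\dots,u_{n+y_p}]$$

with a rapidly decreasing kernel. We write $O_*(g)$ for a sequence bounded by the convolution of $g$ with a fixed rapidly decreasing kernel. A density of degree $p$ is then $O_*(|u|^p)$.

A density whose sum vanishes identically has the form $F_{n-1}-F_n$, where $F$ is a density of the same degree. To see this, translate each monomial until its leftmost site is $n$. This changes the density by a telescoping difference, and the remaining coefficients must vanish.

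Thus a density $D_n$ of $Q^\nu$ satisfies

$$\dot D_n=F_{n-1}-F_n+r_n.\tag{9}$$

Here $r_n$ is the sum of any chosen densities of $\mathcal R_4$ and $\mathcal R_5$ and a term $O_*(|u|^6)$.

### B. Drift of the invariants

**Lemma 3.** *Under (6), the densities can be chosen so that*

$$\int_0^T\sum_n|r_n|\,dt\lesssim\mu^8+\mu^{10}T.\tag{10}$$

*In particular, $Q^\nu$ changes by at most this order on $[0,T]$.*

*Proof.* Let $u^\flat$ be obtained from $u$ by a smooth multiplier that vanishes near $q=0,\pi$ and equals 1 outside a sufficiently small neighborhood of these points. Insert $u=u^\flat+(u-u^\flat)$ in each argument.

Since $\mathcal R_5\in\mathcal I$, every surviving quintic term contains a factor $u^\flat$. Every surviving term of $\mathcal R_4$ contains two such factors, because three wave numbers near $\{0,\pi\}$ force the fourth to lie near this set.

By (4), the quintic density has $\ell^1$ norm $\lesssim\|u^\flat\|\|u\|\|u\|_\infty^3\lesssim\mu^{10}$. The sextic term has $\ell^1$ norm $O(\mu^{11})$. For the quartic term it suffices, by Cauchy–Schwarz, to prove

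$$\sup_y\big\||u^\flat_{n+y}|\,|u_n|\big\|_{L^2(I\times\mathbb Z)}\lesssim\mu^4\qquad\text{whenever }|I|\le\mu^{-2}.\tag{11}$$

On the modes of $u^\flat$ we have $|\omega'|\ge2c_1$ for some $c_1>0$. Split $u$ into the modes in small arcs around the carriers, on which $|\omega'|\le c_1$, and the rest. The rest contributes $\lesssim|I|^{1/2}\mu^5\le\mu^4$ to (11).

Now consider two free waves with data $f,g$, supported on short arcs whose group velocities differ by at least $c_1$. For fixed $q$, the phase $\omega(q_1)+\omega(q-q_1)$ is monotone in $q_1$, with derivative at least $c_1$ in modulus. Plancherel's theorem in $t$ and $n$ therefore bounds the $L^2(\mathbb R\times\mathbb Z)$ norm of their product by $C\|f\|\|g\|$.

By Duhamel's formula and Minkowski's inequality, the same bound holds for forced waves, after adding the $L^1(I;\ell^2)$ norms of the forces to the norms of the data. By (4), the resulting size of $u^\flat$ is $\mu^{5/2}+|I|\mu^{9/2}\lesssim\mu^{5/2}$. That of the carrier part is $\mu^{3/2}+|I|\mu^{7/2}\lesssim\mu^{3/2}$. This proves (11). Summing over intervals gives (10). ∎

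### C. Emission of sound

Admissible weights cannot isolate the energy of long sound waves, so this energy needs a separate argument. Fix $s=s_\pm$ and define the real sequence $\rho=\rho_\pm$ by $\hat\rho(k)=\varphi(k)z(s+k)$.

**Lemma 4.** *If $\kappa$ is small enough, then under (6)*

$$\big|\,\|\rho(t)\|^2-\|\rho(0)\|^2\big|\lesssim\mu^5\Delta_T\quad(0\le t\le T),\qquad \Delta_T=\mu+(\mu^5T)^{1/2}.\tag{12}$$

*Proof.* **Step 1: normal form.** Write $\xi=s+k$ and $\omega(k)=\omega(\xi)$. By (3), the quadratic term in $\partial_t\hat\rho(k)$ is $-i\int g\,z(\xi_1)z(\xi_2)$, where $q_1+q_2=k$ and

$$g=3\varphi(k)\omega(k)h_3(\bar\xi,\xi_1,\xi_2).$$

Let $\varpi$ equal $2\varphi$ near $s$, $3\varphi$ near the other sound point, and zero elsewhere. Define

$$\widehat{L[u]f}(k)=-i\int_{q_1+k_2=k}\varpi(\xi_1)\tilde\varphi(k)\tilde\varphi(k_2)\big[\omega(k)+\omega(k_2)\big]h_3(\bar\xi,\xi_1,s+k_2)\,z(\xi_1)\hat f(k_2).$$

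This operator is real. It is skew-adjoint, as one sees by exchanging $k$ and $k_2$ and conjugating. Its lattice kernel decreases rapidly off the diagonal and has size $O(\|u\|_\infty)$.

Let $-i\tilde g$ be the symmetrized symbol of the quadratic expression $L[u]\rho$. We claim that

$$b=\frac{\tilde g-g}{\Omega},\qquad\Omega=\omega(\xi_1)+\omega(\xi_2)-\omega(k),$$

is smooth. Near $\xi=\xi_1=\xi_2=s$ we have $\tilde g=(3\omega(k)+\Omega)h_3$, so $b=h_3$. By Lemma 1, the other zeros of $\Omega$ with $|k|\le2\kappa$ lie on the following curves or their transposes.

- On $k=0$, $\xi_2=\bar\xi_1$, both $g$ and $\tilde g$ vanish.
- On $\xi_1=s$, $\xi_2=\xi$, we have $\tilde g=\varphi(k)[2\omega(k)+\omega(k)]h_3=g$.
- On $\xi_1=s_\mp$, $\xi_2=\xi$, we have $\tilde g=\frac12\cdot3\varphi(k)\cdot2\omega(k)h_3=g$.

In each case (5) shows that $\Omega$ has a nonzero transverse derivative. This proves the claim.

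Put $\tilde\rho=\rho+\mathcal B(u,u)$, where $\mathcal B$ has symbol $b$. Then $\tilde\rho$ is real, its spectrum lies in $|k|\le2\kappa$, and $\|\tilde\rho-\rho\|\lesssim\mu^{7/2}$. With $\omega$ acting as a Fourier multiplier,

$$\partial_t\tilde\rho=(-i\omega+L[u])\tilde\rho+O_*(|u|^3).\tag{13}$$

**Step 2: fluxes.** For a skew-adjoint kernel $\mathsf T$,

$$2{\rm Re}\,\bar f_n(\mathsf Tf)_n=F_{n-1}-F_n,\qquad F_n=-2{\rm Re}\sum_{l\le n<l'}\bar f_l\,\mathsf T(l,l')f_{l'}.\tag{14}$$

Hence (13) gives

$$\partial_t\tilde\rho_n^2=\tilde F_{n-1}-\tilde F_n+\tilde r_n,\qquad\tilde r_n=\tilde\rho_n\,O_*(|u|^3).$$

On the spectrum of $\tilde\rho$, write $\omega(k)=\pm c\sin k+(\omega(k)\mp c\sin k)\tilde\varphi(k)$. The first part has flux $\pm c\tilde\rho_n\tilde\rho_{n+1}$. The kernel of the second part has absolute first moment $O(\kappa^2)$. The kernel of $(e^{ik}-1)\tilde\varphi$ has $\ell^1$ norm $O(\kappa)$.

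Consequently $\tilde F_n\mp c\tilde\rho_n^2$ is bounded by a sum of terms $|\tilde\rho_{n+y}\tilde\rho_{n+y'}|$ whose coefficients total at most $C_0\kappa+C\mu^2$. Here $C_0$ does not depend on $\kappa$.

Next define $\psi=(\psi_1,\psi_2)$ by $\hat\psi_j(k)=\sqrt{j/\omega}\,\varphi(k)z(a_j+k)$. Apply (9) with the admissible weight that equals $j\varphi^2$ near $a_j$ ($j=1,2$), extended oddly and by zero. We can take

$$D_n=|\psi_n|^2+O_*(|u|^3).$$

The carriers have zero group velocity. Applying (14) to $-i(\omega-\omega(a_j))\tilde\varphi$ shows that $F_n$ is a quadratic expression in $\psi$ with coefficients totaling at most $C_0\kappa$, plus $O_*(|u|^3)$.

Finally, $|u|\le O_*(|\psi|)+|u^r|$, where $u^r$ consists of modes away from the carriers. Thus

$$O_*(|u|^3)\le O_*(|\psi|^3)+O_*(|u^r|^3),\qquad\|\psi\|_\infty\lesssim\mu^2,\qquad\|u^r\|\lesssim\mu^{5/2}.\tag{15}$$

**Step 3: interaction estimate.** Define

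$$Z^2=\sup_y\int_0^T\sum_n\tilde\rho_{n+y}^2|\psi_n|^2\,dt,\qquad I_y=\sum_{l>n}\tilde\rho_{l+y}^2D_n.$$

Then $|I_y|\lesssim\mu^8$, and summation by parts gives

$$\dot I_y=\sum_n\big(\tilde F_{n+y}D_n-\tilde\rho_{n+y}^2F_{n-1}\big)+\sum_{l>n}\big(\tilde r_{l+y}D_n+\tilde\rho_{l+y}^2r_n\big).$$

The integral of any product of two translates of $\tilde\rho$ and two translates of $\psi$ is at most $Z^2$ in modulus. We integrate in time, use Step 2, and take the supremum over $y$. This yields

$$(c-C_1\kappa-C\mu^2)Z^2\lesssim\mu^8+\mu^3\|\tilde r\|_{L^1}+\mu^5\|r\|_{L^1}+\mu^{15/2}\int_0^T\|\tilde\rho\|_\infty^2\,dt.\tag{16}$$

The $L^1$ norms are over $[0,T]\times\mathbb Z$, and $C_1$ does not depend on $\kappa$. We now fix $\kappa$ so small that $C_1\kappa\le c/2$.

By (10), the term containing $r$ is $O(\mu^{10})$.

For the last term, $\omega'''(s)\ne0$ and van der Corput's lemma give $|t|^{-1/3}$ decay from $\ell^1$ to $\ell^\infty$ for free waves near $s$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality then give the Strichartz bound $\ell^2\to L^6_t\ell^\infty$. The force on $\rho$ contains the factor $\omega(k)$, so it is $O(\mu^{9/2})$ in $\ell^2$ by (4). Therefore $\|\rho\|_{L^6(I;\ell^\infty)}\lesssim\mu^{5/2}$ when $|I|\le\mu^{-2}$.

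By Hölder's inequality, each such interval contributes $O(\mu^{11/3})$ to $\int\|\rho\|_\infty^2$. There are $O(\mu^{-3})$ intervals, and $\|\tilde\rho-\rho\|_\infty\lesssim\mu^4$. The last term of (16) is thus $O(\mu^{8+1/6})$.

Finally, (15) and $\||\psi|^2\|\lesssim\mu^{7/2}$ give

$$\|\tilde r\|_{L^1}\lesssim Z\,T^{1/2}\mu^{7/2}+\mu^{10}T.\tag{17}$$

For $T\le\mu^{-5}$, inequality (16) becomes $Z^2\lesssim\mu^8+\mu^4Z$. Hence $Z\lesssim\mu^4$, and (17) bounds the change of $\|\tilde\rho\|^2$ by $C\mu^5(\mu^5T)^{1/2}$. Since $\|\tilde\rho\|^2-\|\rho\|^2=O(\mu^6)$, (12) follows. ∎

### D. Envelope equations for long times

We first remove assumption (6). Suppose $\|u(0)\|_\mu\le R_0$. Take $\nu_0=2\,{\rm sgn}\,\omega$ on the optical circles and $\nu_0=(1-\varphi_s^2)\,{\rm sgn}\,\omega$ on the acoustic circle. Here $\varphi_s$ equals $\varphi$ near each sound point and zero elsewhere. This weight is admissible.

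The quadratic part of

$$\mathcal M=Q^{\nu_0}+\|\rho_+\|^2+\|\rho_-\|^2-H$$

is $\frac12\int(\nu_0/\omega-1+2\varphi_s^2)|z|^2$. By (2), the coefficient of $|z|^2$ lies between $c_2d^2-C\mu^2$ and $C(d^2+\mu^2)$ for some $c_2>0$. The higher terms are $O(\|u\|_\infty\|u\|^2)$.

We also have $\|u(t)\|\le2R_0\mu^{3/2}$ and $\|u\|_\infty^2\le2\|u\|\|\nabla_2u\|$. As long as (6) holds, Lemmas 3 and 4 therefore give

$$\|u(t)\|_\mu^2\le C(R_0)\big(1+\|u(t)\|_\mu^{1/2}\big)+C(R)\Delta_T.$$

Choose $R>2R_0$ so large that this inequality implies $\|u(t)\|_\mu\le R/2$ whenever $C(R)\Delta_T\le1$. By continuity, (6) then holds with $T=c_0\mu^{-5}$, provided $c_0$ and $\mu$ are small.

We now introduce the envelopes. For $A=(A_1,A_2)\in H^1(\mathbb R;\mathbb C^2)$, the leading-order ansatz is

$$(S_\mu A)_n=\mu^2\big[(-1)^nA_1(\mu n)\,e(a_1)+\sqrt2\,A_2(\mu n)\,e(a_2)\big]+{\rm c.c.}$$

Conversely, define $A=\mathcal E_\mu u$ by

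$$\hat A_j(K)=\frac{z(a_j+\mu K)}{\mu\sqrt j}\quad\text{for }|K|\le\mu^{-1/2},\qquad \hat A_j(K)=0\quad\text{otherwise}.$$

These maps satisfy

$$\begin{gathered}\|\mathcal E_\mu u\|_{H^1}\lesssim\|u\|_\mu,\qquad\|S_\mu A\|_\mu\lesssim\|A\|_{H^1},\\ \|u-S_\mu\mathcal E_\mu u\|\lesssim\mu^2\|u\|_\mu,\qquad\|u-S_\mu\mathcal E_\mu u\|_\infty\lesssim\mu^{9/4}\|u\|_\mu.\end{gathered}\tag{18}$$

The first bound is a change of variables. The second follows from $d(\xi)|\langle e(\xi),e(a_j)\rangle|\lesssim|e^{i(q-q(a_j))}-1|$ and the sampling inequalities

$$\|f(\mu\,\cdot)\|\lesssim\mu^{-1/2}\|f\|_{L^2}+\mu^{1/2}\|f'\|_{L^2},\qquad\|f(\mu\,\cdot+\mu)-f(\mu\,\cdot)\|\le\mu^{1/2}\|f'\|_{L^2}.$$

The third holds because the discarded modes have $d\ge\mu^{1/2}$ and $e(a_j+k)-e(a_j)=O(k)$. The fourth follows from the third and the interpolation inequality used above.

For $j=1,2$, Eq. (2) gives

$$\omega(a_j+k)=\omega(a_j)-\Gamma_jk^2+O(\mu^2k^2+k^4),\qquad\Gamma_1=\tfrac3{16},\quad\Gamma_2=\tfrac3{64}.$$

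Choose the phases so that the two strain components of $e(a_j)$ form a real vector $x_j/\sqrt2$. Diagonalizing $BB^*$ for the resonant chain gives

$$(x_{11}^2,x_{12}^2)=\frac{(3K_2'-K_2,\ 3K_2-K_2')}{2(K_2+K_2')},\qquad x_2=\frac{(\sqrt{K_2},-\sqrt{K_2'})}{\sqrt{K_2+K_2'}}.$$

The cubic part of $W$ has coefficients $\frac13K_3K_2^{-3/2}$ and $\frac13K_3'K_2'^{-3/2}$. Its resonant contribution to $H_3(S_\mu A)$ is therefore, to leading order, $2\gamma\mu^5{\rm Re}\int A_1^2\bar A_2$, where

$$\gamma=\frac{K_3(3K_2'-K_2)/K_2-K_3'(3K_2-K_2')/K_2'}{4(K_2+K_2')^{3/2}}.\tag{19}$$

With $X=\mu n$ and $\tau=\mu^2t$, the KS equations are

$$i\partial_\tau A_1=\Gamma_1\partial_X^2A_1-\sigma A_1+2\gamma\bar A_1A_2,\qquad i\partial_\tau A_2=\Gamma_2\partial_X^2A_2+\gamma A_1^2.\tag{20}$$

They conserve

$$N=\int|A_1|^2+2|A_2|^2,\qquad P={\rm Im}\int\bar A_1A_1'+\bar A_2A_2',$$

$$E=\int\Gamma_1|A_1'|^2+\Gamma_2|A_2'|^2+\sigma|A_1|^2-2\gamma\,{\rm Re}\,A_1^2\bar A_2.$$

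By the Gagliardo–Nirenberg inequality, their $H^1$ solutions are global and bounded.

To compare (20) with the lattice, put $\tilde A_j=e^{ij(t-t_0)}(\mathcal E_\mu u)_j$ in (3). We replace $\nabla W(u)$ by the quadratic force evaluated at $S_\mu\mathcal E_\mu u$. We then freeze $\omega e$ at the carriers in this force, use the parabolic dispersion, and remove the frequency cutoff from the products.

By (4) and (18), each step changes the equation for $\partial_\tau\tilde A$ by $O(\mu^{1/2})$ in $L^2$. For the dispersion, we use $\mu^2K^4\le\mu^{1/2}|K|$ on the retained modes. What remains is (20) plus finitely many terms $e^{il\tau/\mu^2}\mathcal N_l(\tilde A)$, where $l\ne0$ is an integer and $\mathcal N_l$ is quadratic.

The function $\tilde A$ is bounded in $H^1$ and Lipschitz in $\tau$ with values in $H^{-1}$. The same is true of $\mathcal N_l(\tilde A)$ multiplied by the linear propagator. This product is therefore Hölder continuous in $L^2$ with exponent $1/2$. A shift by half a period shows that the oscillating terms contribute $O(\mu)$ to Duhamel's formula on bounded $\tau$ intervals.

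Gronwall's inequality in $L^2$ now gives an envelope error $O(\mu^{1/2})$. Together with (18), this proves the following result.

**Theorem 1.** *For every $R_0$ there are $R,c_0,\mu_0>0$ such that, if $\mu\le\mu_0$ and $\|u(0)\|_\mu\le R_0$, then*

$$\|u(t)\|_\mu\le R\qquad\text{for }|t|\le c_0\mu^{-5}.$$

*Let $t_0$ be any time in this range, and let $A(\tau)$ solve (20) with $A(0)=\mathcal E_\mu u(t_0)$. For $t$ in the same range with $\tau=\mu^2(t-t_0)\in[-\tau_0,\tau_0]$,*

$$\big\|u(t)-S_\mu\big(e^{-i(t-t_0)}A_1(\tau),\,e^{-2i(t-t_0)}A_2(\tau)\big)\big\|\le C(R_0,\tau_0)\,\mu^2.$$

The wave packet has norm of order $\mu^{3/2}$, so the relative error is $O(\epsilon^{1/4})$.

## IV. LATTICE SIMULTONS AND THEIR STABILITY

### A. Stability on the long time scale

Fix a velocity $\beta$ and put $E_\beta=E+\beta P$. A critical point $G$ of $E_\beta$ at fixed $N$ gives a simulton $A_j=e^{-ij\lambda\tau}G_j(X-\beta\tau)$ of (20).

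Let $\mathcal G$ be a nonempty set, bounded in $H^2$, on which $N$ and $E_\beta$ are constant. Distances to $\mathcal G$ are taken in $H^1$. We call $\mathcal G$ *trapping* if there is $r_0>0$ such that every sequence with

$${\rm dist}(A^k,\mathcal G)\le r_0,\qquad N(A^k)\to N(\mathcal G),\qquad\limsup E_\beta(A^k)\le E_\beta(\mathcal G)$$

satisfies ${\rm dist}(A^k,\mathcal G)\to0$. This is the usual variational stability property. We verify it for two families in subsection B.

**Theorem 2.** *Let $\mathcal G$ be trapping and let $\eta,R_1>0$. There is $\delta>0$ with the following property. Suppose $0<\mu\le\delta$ and*

$$u(0)=S_\mu A+u^{\rm rad},\qquad{\rm dist}(A,\mathcal G)\le\delta,\qquad\|u^{\rm rad}\|\le R_1\mu^{5/2}.$$

*Suppose also that the modes of $u^{\rm rad}$ with $d\le1$ have norm at most $\delta\mu^{5/2}$. Then for every*

$$|t|\le\delta\mu^{-5}=\delta\epsilon^{-5/2}$$

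*there is $G(t)\in\mathcal G$ such that*

$$\|u(t)-S_\mu G(t)\|\le\eta\,\mu^{3/2},\qquad\|u(t)-S_\mu G(t)\|_\infty\le\eta\,\mu^2.$$

*Proof.* By (18), the initial data are bounded in $\|\cdot\|_\mu$. Theorem 1 and Lemmas 3 and 4 therefore apply. We relate the lattice invariants to $N,P,E$ evaluated at $\mathcal E_\mu u$.

First, (4) and the definition of $\mathcal E_\mu$ give

$$\mu^{-3}H=N+O(\mu).\tag{21}$$

Second, take the admissible weight $\nu_P=k\varphi(k)$ near all eight special points, and zero elsewhere. The discarded modes contribute $O(\mu^{9/2})$ to $Q_2$, and $Q_3=O(\mu^5)$. Hence

$$\mu^{-4}Q^{\nu_P}=P+O(\mu^{1/2}).\tag{22}$$

Third, for $0<\theta<1$ define an admissible weight by odd extension of

$$\nu_\theta=\begin{cases}\omega+(j-\omega)\varphi^2&\text{near }a_j,\ j=1,2,\\ \omega+(\omega(a_3)-\omega)\varphi(k/\theta)^2&\text{near }a_3,\\ \omega(1-\varphi^2)&\text{near }s_\pm,\\ \omega&\text{elsewhere}.\end{cases}$$

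Put

$$\mathcal L_\theta=Q^{\nu_\theta}+\tfrac12\|\rho_+\|^2+\tfrac12\|\rho_-\|^2-H.$$

In its quadratic part, the contributions of the sound points cancel exactly. Those of $a_3,\bar a_3$ are at most $C\theta^2\mu^5$ in modulus, with $C$ independent of $\theta$. The carrier modes with $|k|\le\mu^{1/2}$ give $\mu^5$ times the quadratic part of $E$, up to $O(\mu^6)$. The remaining carrier modes give $\mu^5Y(u)$, where

$$0\le Y(u)\lesssim\mu^{-5}\int_{\mu^{1/2}\le d\le\kappa}d^2|z|^2.$$

The cubic part is $\Lambda_3((\Theta-1)h_3)$. A trilinear form with bounded symbol is controlled by one $L^1$ norm and two $L^2$ norms of its arguments. At a cost $O(\mu^{11/2})$, we may therefore restrict all modes to $d\le\mu^{1/2}$ and freeze the symbol at the carriers.

At a nonresonant carrier triple, $\Theta=1+O(\mu^2)$. At a resonant one, $\Theta=0$. The cubic part is thus $-2\gamma\mu^5{\rm Re}\int A_1^2\bar A_2+O(\mu^{11/2})$, with $A=\mathcal E_\mu u$. Higher terms are $O(\mu^7)$, so

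$$\big|\mu^{-5}\mathcal L_\theta-E(\mathcal E_\mu u)-Y(u)\big|\le C\theta^2+C_\theta\mu^{1/2}.\tag{23}$$

Combining (21)–(23) with Lemmas 3 and 4 gives, for $0\le t\le c_0\mu^{-5}$,

$$\begin{aligned}N(\mathcal E_\mu u(t))&=N(\mathcal E_\mu u(0))+O(\mu),\\ E_\beta(\mathcal E_\mu u(t))&\le E_\beta(\mathcal E_\mu u(0))+Y(u(0))+C\theta^2+C_\theta\big[\mu^{1/2}+(\mu^5t)^{1/2}\big].\end{aligned}\tag{24}$$

We next examine the initial data. For $G\in\mathcal G$, the Fourier tail $|K|>\mu^{-1/2}$ has $H^1$ norm $O(\mu^{1/2})$. The truncated part has $Y=0$ after applying $S_\mu$. It is recovered by $\mathcal E_\mu S_\mu$ up to $O(\mu^{1/2})$ in $H^1$, because the eigenvectors are smooth and orthonormal. The hypotheses and (18) therefore imply

$${\rm dist}(\mathcal E_\mu u(0),\mathcal G)+Y(u(0))^{1/2}\lesssim\delta+\mu^{1/2}.\tag{25}$$

Fix $\eta'\le r_0$. Suppose that, for a sequence $\delta_k\to0$, the continuous function ${\rm dist}(\mathcal E_{\mu_k}u^k(t),\mathcal G)$ reaches $\eta'$ at a time $t_k\le\delta_k\mu_k^{-5}$. Call the envelopes at these times $A^k$.

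By (24) and (25), $N(A^k)\to N(\mathcal G)$ and $\limsup E_\beta(A^k)\le E_\beta(\mathcal G)+C\theta^2$ for every $\theta$. This contradicts the trapping property.

Hence, for small $\delta$, the distance stays below $\eta'$. Taking $\eta'$ small relative to $\eta$ and using (18) completes the proof. ∎

### B. Simulton solutions

We now assume $\gamma\ne0$.

**1. Standing and moving ground states.** Put

$$\lambda_0=\min\Big\{\sigma-\frac{\beta^2}{4\Gamma_1},\ -\frac{\beta^2}{8\Gamma_2}\Big\},\qquad\mathsf e(N_0)=\inf_{N=N_0}(E_\beta-\lambda_0N).$$

The quadratic part of $E_\beta-\lambda_0N$ is nonnegative. Multiplying a trial function by a large constant shows that $\mathsf e(N_0)<0$ for all sufficiently large $N_0$. If $\beta=\sigma=0$, a dilation gives this for every $N_0>0$.

Whenever $\mathsf e(N_0)<0$, the set of minimizers is trapping. We give the argument, which follows Ref. [14].

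Amplitude scaling gives $\mathsf e(\vartheta N_0)\ge\vartheta^{3/2}\mathsf e(N_0)$ for $0\le\vartheta\le1$. A minimizing sequence is bounded in $H^1$, and its cubic term stays away from zero. After translations, a subsequence therefore has a nonzero weak limit, with $N=\vartheta N_0$.

The quadratic terms split asymptotically between the limit and the remainder. So does the cubic term, by local uniform convergence. This gives

$$\mathsf e(N_0)\ge\big[\vartheta^{3/2}+(1-\vartheta)^{3/2}\big]\mathsf e(N_0),$$

which forces $\vartheta=1$. The sequence then converges in $L^2$, its cubic term converges, and convergence of the energy gives convergence in $H^1$.

The minimizers are thus compact modulo translations, and their Euler–Lagrange equations bound them in $H^2$. Both components are nonzero, because the cubic term is nonzero. Theorem 2 therefore gives stable bright simultons for every scaled velocity $\beta$ and every mismatch $\sigma$.

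**2. An explicit simulton.** For $\sigma=7\lambda>0$ and $\beta=0$, Eqs. (20) have the classical KS solution [4], with

$$G_1=\frac{3\sqrt2\,\lambda}\gamma\,{\rm sech}^2(\varkappa X),\qquad G_2=\frac{6\lambda}\gamma\,{\rm sech}^2(\varkappa X),\qquad\varkappa^2=\frac{32\lambda}3.\tag{26}$$

We show that its orbit under translations and $(A_1,A_2)\mapsto(e^{i\phi}A_1,e^{2i\phi}A_2)$ is trapping.

We use the following standard criterion [15]. Suppose that the Hessian $\mathsf H$ of $E+\lambda N$ has one negative eigenvalue, that its kernel is spanned by the symmetry generators, and that the rest of its spectrum is positive and separated from zero. If $\langle\nabla N,\mathsf H^{-1}\nabla N\rangle<0$, then $E-E(G)$ controls the squared $H^1$ distance to the orbit, near the orbit and at fixed $N$.

Set $x=2\varkappa X$, $A_1=2\lambda f_1/\gamma$ and $A_2=4\lambda f_2/\gamma$. Up to positive factors,

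$$E+\lambda N=\int|f'|^2+|f|^2-{\rm Re}\,f_1^2\bar f_2,\qquad N=\int|f_1|^2+8|f_2|^2.$$

The solution is $f=(\sqrt2,1)\Phi$, with $\Phi=\frac32{\rm sech}^2(x/2)$.

On real perturbations, the Hessian splits along $(\sqrt2,1)$ and $(1,-\sqrt2)$ into

$$L_1=-\partial_x^2+1-2\Phi,\qquad L_2=-\partial_x^2+1+\Phi.$$

On imaginary perturbations, it splits into $-\partial_x^2+1-\Phi$ and $-\partial_x^2+1+2\Phi$. By Sturm's theorem, $L_1$ has one negative eigenvalue and kernel $\Phi'$, while $-\partial_x^2+1-\Phi$ is nonnegative with kernel $\Phi$. The other two operators are positive.

Since $L_1(\Phi+x\Phi'/2)=-\Phi$ and $\int\Phi=\int\Phi^2=6$,

$$\langle\Phi,L_1^{-1}\Phi\rangle=-\frac92,\qquad\langle\Phi,L_2^{-1}\Phi\rangle\le\int\frac{\Phi^2}{1+\Phi}\le\frac{18}5.$$

The gradient of $N$ is proportional to $(\sqrt2,8)\Phi$. Its squared coefficients along the two unit directions are $100/3$ and $98/3$. The criterion holds because

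$$-\frac{100}3\cdot\frac92+\frac{98}3\cdot\frac{18}5<0.$$

For this simulton the lattice configuration is

$$\begin{pmatrix}\sqrt{K_2}\,(w_n-v_n)\\ \sqrt{K_2'}\,(v_{n+1}-w_n)\end{pmatrix}=\frac{6\lambda\epsilon}\gamma\,{\rm sech}^2\!\big[\varkappa(\epsilon^{1/2}n-X_0)\big]\,\big[(-1)^nx_1\cos\phi+2x_2\cos2\phi\big].\tag{27}$$

By Theorem 2, a solution that starts sufficiently near the corresponding state $S_\mu G$ keeps the form (27), for suitable $X_0(t)$ and $\phi(t)$, with uniform error $O(\eta\epsilon)$ for $|t|\le\delta\epsilon^{-5/2}$.

## V. DISCUSSION AND SUMMARY

We have shown that the KS equations describe the chain (1) on each of about $\epsilon^{-3/2}$ successive envelope time intervals. Their trapping simultons remain stable throughout this time. No symmetry of the chain or of the perturbation is required, and the quartic and higher force constants are arbitrary.

Two properties of the lattice are responsible. At phase matching, the only three-phonon resonance not involving a zero-frequency mode is the one that binds the simulton. In addition, sound crosses a slow wave packet at nonzero speed, which limits the energy it can remove.

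The restriction to interparticle forces has a concrete reason. Suppose the on-site terms $\frac13V_3v_n^3+\frac13V_3'w_n^3$ of Ref. [8] are added, with $V_3V_3'>0$. Averaging the equations of a time-periodic solution shows that the mean tension jumps by $V_3\langle v_n^2\rangle$ or $V_3'\langle w_n^2\rangle$ across each particle. These jumps all have the same sign. If the tension tends to zero at both ends, the solution must vanish, so that model has no nontrivial localized periodic state.

Our results concern finite-energy excitations. They do not cover the solutions of Ref. [8] with a nonzero background, and they do not assert that (27) continues to an exactly periodic orbit. The examples require $\gamma\ne0$, which by (19) fails when the two springs are identical.

We do not claim that the exponent $5/2$ is optimal. Heuristically, an internal oscillation of a simulton can radiate sound with power of order $\mu^{10}$, against a binding energy of order $\mu^5$. This suggests that a theory for longer times must include the reaction of the emitted sound on the envelope.
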